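# Modular difference equations on the torsion of abelian varieties over finite fields

Claude

*Autonomous unpublished manuscript*

## Introduction

By work of Chatzidakis, Hrushovski and Peterzil [CHP], a subgroup of a semiabelian variety cut out by a modular difference equation meets every subvariety in a finite union of cosets. Scanlon and Voloch [SV] asked when the $\ell$-primary torsion of a simple abelian variety over a finite field lies in such a subgroup. Their main result [SV, Theorem 2] answers in terms of the multiplicative rank $r$ of the Frobenius eigenvalues. The answer is yes for $r\le1$, no for $r\ge3$, and no for $r=2$ under the $\ell$-adic four exponentials conjecture. The difficult case is $r\ge 3$, for which they quote the $\ell$-adic six exponentials theorem [La], [Se]. This note proves their result without quoting any transcendence theorem. The difficult case takes one polynomial division, one determinant and one norm. The abelian variety need not be simple.

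The proofs of the six exponentials theorem in [La] and [Se] build an auxiliary function with Siegel's lemma and extrapolate with a Schwarz lemma. Laurent [Lr] replaced the auxiliary function by a determinant. In its $\ell$-adic form (see [D, §5]) his method needs a Schwarz lemma to make the determinant small and a zero estimate to make it nonzero. We use none of these tools. We take the *first* nonzero minor of an infinite matrix. Such a minor exists by Vandermonde, and the fact that it comes first makes it divisible by a large power of $\ell$.

The use of a determinant is Laurent's idea. Working with the places where the rank jumps, instead of locating them by a zero estimate, is an idea of Bost's slope method [Bo]. A greedy selection also occurs in OpenAI's work on Siegel zeros, as described in [K]. The passage to eigenvalues and the cases $r\le2$ follow [SV]. Theorem 1 below is a special case of the six exponentials theorem, so our contribution is its proof.

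For $r=2$ we keep the hypothesis made in [SV]. According to [V], a December 2026 preprint of OpenAI announces the $p$-adic Schanuel conjecture, which implies that hypothesis. We have not examined that preprint and do not use it.

## 1. Set up

Fix primes $p$ and $\ell$, possibly equal. Let $k$ be a field with $q$ elements and characteristic $p$, and let $f$ be its Frobenius automorphism, so that $\operatorname{Gal}(\bar k/k)=\{f^t:t\in\hat{\mathbf Z}\}$.

An algebraic number is a *Weil number* if there is a rational $c$ such that all its archimedean absolute values equal $p^c$. A polynomial in $\mathbf Z[X]$ is *modular* if it has no Weil number as a root. In particular a modular polynomial is nonzero.

Let $\mathcal O$ be the valuation ring of $\bar{\mathbf Q}_\ell$. For $u\in1+\ell\mathcal O$ we have $u^{\ell^n}\equiv1\pmod{\ell^{n+1}}$. Hence $a\mapsto u^a$ extends to a continuous homomorphism $\mathbf Z_\ell\to1+\ell\mathcal O$, and $(uu')^a=u^au'^a$. If $u$ is not a root of unity this homomorphism is injective, because every nonzero closed subgroup of $\mathbf Z_\ell$ contains a nonzero integer.

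Let $A$ be an abelian variety over $k$. We use two standard facts [M, §§6, 18, 19, 21].

* The Tate module $T_\ell A=\varprojlim A(\bar k)[\ell^n]$ is a free $\mathbf Z_\ell$-module of finite rank $d$, and $T_\ell A/\ell^nT_\ell A=A(\bar k)[\ell^n]$.
* The Frobenius endomorphism, which acts on $A(\bar k)$ as $f$ does, satisfies a monic integer polynomial whose complex roots have absolute value $q^{1/2}$. So each eigenvalue of $f$ on $T_\ell A$ is algebraic, with all archimedean absolute values $q^{1/2}$.

As in [SV], we consider any $\sigma\in\operatorname{Gal}(\bar k/\mathbf F_p)$ such that $A$ is defined over the fixed field of $\sigma$. Then $\sigma$ acts on $A(\bar k)$, and some positive power of it is an element of $\operatorname{Gal}(\bar k/k)$ acting in the usual way.

The $\ell$-primary torsion of $A(\bar k)$ lies in $\ker P(\sigma)$ for some modular $P$ if and only if

$$\text{every eigenvalue of }\sigma\text{ on }T_\ell A\text{ is algebraic and is not a Weil number.}\tag{$*$}$$

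Indeed, $P(\sigma)$ kills the $\ell$-primary torsion exactly when it kills $T_\ell A$, and then the eigenvalues are roots of $P$. Conversely, under $(*)$ the product of the minimal polynomials over $\mathbf Z$ of the $d$ eigenvalues is modular, and it kills $T_\ell A$ by Cayley–Hamilton. Note that $(*)$ holds for $\sigma$ if and only if it holds for $\sigma^N$, for any $N\ge1$.

The *$\ell$-adic four exponentials conjecture* is the following statement. Let $x_1,x_2$ and $y_1,y_2$ be two $\mathbf Q$-linearly independent pairs in $\mathbf C_\ell$, with every $x_iy_j$ in the disc of convergence of $\exp$. Then some $\exp(x_iy_j)$ is transcendental.

## 2. The multiplicative group

This section concerns only the group $1+\ell\mathcal O$. We start with a congruence.

**Lemma.** *Let $x_0,\dots,x_n\in1+\ell\mathcal O$ be distinct. There are $c_0,\dots,c_{n-1}\in\bar{\mathbf Q}_\ell$ such that*

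$$x_n^a-\sum_{m<n}c_mx_m^a\in\ell^n\mathcal O\qquad\text{for all }a\in\mathbf Z_\ell .$$

*Proof:* Lagrange interpolation gives $c_m$ such that $R(x_n)=\sum_{m<n}c_mR(x_m)$ for every polynomial $R$ of degree less than $n$. Put $Q=\prod_{m<n}(X-x_m)$. For an integer $a\ge0$, write $X^a=QH+R$ with $\deg R<n$. Since $Q$ is monic, $H\in\mathcal O[X]$. As $R(x_m)=x_m^a$ for $m<n$,

$$x_n^a-\sum_{m<n}c_mx_m^a=x_n^a-R(x_n)=Q(x_n)H(x_n)\in\ell^n\mathcal O .$$

The nonnegative integers are dense in $\mathbf Z_\ell$, so the general case follows by continuity. $\diamondsuit$

The $c_m$ may have large denominators. This will do no harm, because they will only multiply determinants that vanish.

**Theorem 1.** *Let $u_1,u_2,u_3\in1+\ell\mathcal O$ be multiplicatively independent algebraic numbers, and let $a\in\mathbf Z_\ell$. If $u_1^a,u_2^a,u_3^a$ are algebraic, then $a$ is rational.*

*Proof:* Suppose $a$ is irrational. List the monomials $u_1^{e_1}u_2^{e_2}u_3^{e_3}$, $e_i\ge0$, as $x_0,x_1,\dots$ in order of nondecreasing largest exponent. They are distinct. A monomial with largest exponent $e$ has at least $e^3$ predecessors, so the exponents of $x_n$ are at most $n^{1/3}$.

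Take a large integer $M$ and put $L=M^2$. Let $a_1,\dots,a_L$ be the distinct numbers $i+ja$ with $0\le i,j<M$, and consider the vectors

$$V_n=(x_n^{a_1},\dots,x_n^{a_L})\in\mathcal O^L,\qquad n\ge 0 .$$

Those belonging to the monomials $1,u_1,\dots,u_1^{L-1}$ form a Vandermonde matrix with distinct nodes $u_1^{a_1},\dots,u_1^{a_L}$, so they are linearly independent. We may therefore choose $n_1,\dots,n_L$ such that

$$\Delta=\det(V_{n_1},\dots,V_{n_L})\ne0\quad\text{and}\quad S=n_1+\dots+n_L\ \text{ is as small as possible.}$$

The $n_h$ are distinct, so $S\ge L(L-1)/2$.

By the Lemma, subtracting from $V_n$ a linear combination of $V_0,\dots,V_{n-1}$ gives a vector $W_n\in\ell^n\mathcal O^L$. Expand $\det(W_{n_1},\dots,W_{n_L})$ by multilinearity. One term is $\Delta$. Every other term is a multiple of some $\det(V_{m_1},\dots,V_{m_L})$ with $\sum m_h<S$, and so is zero. Hence

$$\Delta=\det(W_{n_1},\dots,W_{n_L})\in\ell^S\mathcal O .$$

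We now take a norm. Let $K$ be the number field generated by the six numbers $u_i,u_i^a$. Choose an integer $B\ge1$ such that all $Bu_i,Bu_i^a$ are algebraic integers, and let $C\ge B$ bound the absolute values of their complex conjugates. Each entry of $V_n$ is a monomial of degree at most $6Mn^{1/3}$ in the six numbers. So $\Delta$ is a signed sum of $L!$ monomials of degree at most

$$D=\Big\lfloor 6M\sum_h n_h^{1/3}\Big\rfloor\le 6ML^{2/3}S^{1/3}=6L^{7/6}S^{1/3},$$

where the inequality is the concavity of the cube root. Thus $B^D\Delta$ is a nonzero algebraic integer of $K$ whose complex conjugates have absolute value at most $L!\,C^D$. Its norm is a nonzero rational integer. This norm is $B^D\Delta$ times an algebraic integer, so it lies in $\ell^S\mathcal O\cap\mathbf Z=\ell^S\mathbf Z$. Therefore

$$\ell^S\le(L!\,C^D)^{[K:\mathbf Q]},\qquad\text{whence}\qquad S\ll L\log L+L^{7/6}S^{1/3},$$

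with an implied constant independent of $M$. Dividing by $S$ and using $S\ge L(L-1)/2$ gives $1\ll L^{-1}\log L+L^{-1/6}$, which is false for large $M$. $\diamondsuit$

## 3. Abelian varieties

The *multiplicative rank* of $A$ at $\ell$ is the rank of the subgroup of $\bar{\mathbf Q}_\ell^\times$ generated by the eigenvalues of $f$ on $T_\ell A$. These eigenvalues are the images of $f$ under the $\mathbf Q_\ell$-algebra maps to $\bar{\mathbf Q}_\ell$ from the algebra that $f$ generates in $\operatorname{End}(T_\ell A)\otimes\mathbf Q_\ell$. In [SV] they are called the conjugates of Frobenius over $\mathbf Q_\ell$.

**Theorem 2.** *Let $A$ be an abelian variety over a finite field $k$ of characteristic $p$, let $\ell$ be any prime, and let $r$ be the multiplicative rank of $A$ at $\ell$.*

1. *If $r\le1$, there are $\sigma\in\operatorname{Gal}(\bar k/\mathbf F_p)$ and a modular $P\in\mathbf Z[X]$ such that $\ker P(\sigma)$ contains the $\ell$-primary torsion of $A(\bar k)$.*
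2. *If $r\ge3$, there are no such $\sigma$ and $P$.*
3. *If $r=2$ and the $\ell$-adic four exponentials conjecture holds, there are no such $\sigma$ and $P$.*

*Proof:* We must decide whether some $\sigma$ satisfies $(*)$. Since $\sigma$ may be replaced by a power, we may replace $k$ by a finite extension and consider only $\sigma\in\operatorname{Gal}(\bar k/k)$. Extending $k$ raises the eigenvalues of $f$ to a common power and does not change $r$. We may thus assume that $f$ acts trivially on $A(\bar k)[\ell^2]$. Its eigenvalues $u_1,\dots,u_d$ then lie in $1+\ell^2\mathcal O$.

Let $t\in\hat{\mathbf Z}$ have image $a\in\mathbf Z_\ell$. Then the eigenvalues of $\sigma=f^t$ are

$$u_1^a,\dots,u_d^a .$$

To see this, put $f$ in triangular form over a finite extension of $\mathbf Q_\ell$. For $t\in\mathbf Z$ the matrix of $f^t$ is triangular with this diagonal, and by continuity the same holds for all $t$. Every $a\in\mathbf Z_\ell$ arises from some $t$.

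No $u_i$ is a root of unity. So if $r=0$ then $d=0$, and $(*)$ holds for every $\sigma$.

Let $r=1$. Any two eigenvalues satisfy a relation $u_i^m=u_j^n$ with $(m,n)\ne(0,0)$, and comparing archimedean absolute values gives $m=n$. After a further extension of $k$, all the $u_i$ are therefore equal to one number $u\neq1$. This number lies in $\mathbf Q_\ell$, because $du$ is the trace of $f$. Let $s\ge2$ be the valuation of $u-1$. Then $u^{\mathbf Z_\ell}=1+\ell^s\mathbf Z_\ell$, so we can choose $a$ with $u^a=1+p\ell^s$. This integer exceeds $1$ and is prime to $p$, so it is not a Weil number. The corresponding $\sigma$ satisfies $(*)$, which proves (1).

Now let $r\ge2$ and suppose that $\sigma=f^t$ satisfies $(*)$. Then all the $u_i^a$ are algebraic. Renumber so that $u_1,\dots,u_r$ are multiplicatively independent. If $r\ge3$, Theorem 1 shows that $a$ is rational. If $r=2$, the conjecture applied to the pairs $\log u_1,\log u_2$ and $1,a$ shows the same. Write $a=m/n$ with $n\geq 1$. Then $(u_1^a)^n=u_1^m$, so every archimedean absolute value of $u_1^a$ equals $q^{m/(2n)}$. Thus $u_1^a$ is a Weil number, contrary to $(*)$. This proves (2) and (3). $\diamondsuit$

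For $\ell\ne p$, the Tate module of $\mathbf G_m$ has the single Frobenius eigenvalue $q$. The argument for $r=1$ applies to it unchanged, and so also gives [SV, Theorem 1].
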